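\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Fact}{Fact}

\begin{document}
\title{A universal evolution of Rauzy schemes\\ and substitution subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which recurrent words admit an eventually periodic evolution of Rauzy schemes. They are the words whose language is morphic and satisfies an explicit, decidable condition on growth rates. One fixed method of evolution is eventually periodic whenever any evolution is. In the absence of periodic points, this happens exactly when the subshift of the word is conjugate to a substitution subshift.
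\end{abstract}

{\bf Keywords:} combinatorics on words, Rauzy schemes, substitutions, periodicity.

\section{Introduction.}

An infinite word can be studied through the dynamical system it generates, or through the graphs that record how its factors overlap. One would like to recognize self-similarity of the system in these graphs. Sturmian words are the model case. Their Rauzy graphs change according to the continued fraction of the slope, and these changes are eventually periodic exactly when the language is morphic.

This picture has been extended to uniformly recurrent words in several ways. Durand \cite{D98,DUR} and Holton and Zamboni \cite{HZ} characterized the morphic ones by finiteness of the set of derived words. Durand, Host and Skau \cite{DHS} related primitive substitutions to stationary Bratteli diagrams. Bezuglyi, Kwiatkowski and Medynets \cite{BKM} extended that relation to aperiodic non-minimal substitution systems. The closest predecessor of our work is the following analogue of Lagrange's theorem.

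\begin{theorem}[Belov and Mitrofanov \cite{BM}]\label{old}
For a non-periodic uniformly recurrent word, having a morphic language is equivalent to eventual periodicity of the protocol of the deterministic evolution of its Rauzy schemes.
\end{theorem}

Rauzy schemes are defined for every recurrent non-periodic word $W$, but without uniform recurrence two things change. First, the order of the steps matters, since a bad order makes the schemes grow without bound (Remark \ref{order}). Second, for some morphic words no order gives a period. We find the exact class of words for which some order does, and one rule that works for the whole class.

The rule is the {\it balanced method} (Definition \ref{bal}). It keeps the supporting edges in a queue and takes the oldest. The exception is an edge that has more ways of reaching a next supporting edge than there are supporting edges, which is taken out of turn.

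Let $L$ be the language of $W$. A {\it component} of $L$ is the language of a uniformly recurrent word all of whose factors lie in $L$. A {\it run} of a periodic component $O$ is a word $z\in O$ such that $\alpha z\beta\in L$, $\alpha z\notin O$ and $z\beta\notin O$ for some letters $\alpha,\beta$. We say that $L$ has {\it dense runs} if for each periodic component the set of run lengths has bounded gaps. {\it Finite rank} means that there are unavoidable sets of arbitrarily long words with boundedly many return words (Definition \ref{mark}).

A morphic presentation is {\it synchronous} (Definition \ref{sync}) if it has two properties. Primitive parts of the substitution that produce the same aperiodic component have the same Perron eigenvalue. All growing runs of one periodic component grow linearly and at the same speed.

\begin{theorem}\label{main}
For a recurrent non-periodic word $W$ with language $L$, the following are equivalent.
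\begin{enumerate}
\item Some evolution of some Rauzy scheme of $W$ has an eventually periodic protocol.
\item The balanced evolution of every Rauzy scheme of $W$ has an eventually periodic protocol.
\item $L$ is morphic, has finite rank and has dense runs.
\item $L$ is morphic and, after the block recoding of Section 6, has a synchronous presentation.
\end{enumerate}
In this case every presentation of the recoded language is synchronous.
\end{theorem}

Without periodic components there is a purely dynamical answer. A {\it substitution subshift} is one whose language consists of the factors of the words $\varphi^n(w)$, $n\ge0$, for a word $w$ and a non-erasing morphism $\varphi$.

\begin{theorem}\label{conj}
Let $W$ be recurrent with no periodic component. Its balanced protocol is eventually periodic if and only if its subshift is topologically conjugate to a substitution subshift.
\end{theorem}

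\begin{theorem}\label{alg}
There is an algorithm which, given a morphic word known to be recurrent and non-periodic, decides whether it admits an eventually periodic evolution.
\end{theorem}

Linear complexity implies finite rank (Corollary \ref{transfer}). So for recurrent words of linear complexity with no periodic component, periodicity of the balanced protocol is equivalent to the language being morphic. In general this equivalence is false, and Theorem \ref{main} settles examples such as these.
\begin{itemize}
\item The fixed point of $a\mapsto aab$, $b\mapsto b$ has an eventually periodic balanced protocol, although its complexity is quadratic \cite{Pa}.
\item The fixed point of $a\mapsto aba$, $b\mapsto bbb$ has no eventually periodic evolution, because its runs have lengths $3^n$.
\item The fixed point of $a\mapsto aeafa$, $e\mapsto eb$, $f\mapsto fbb$, $b\mapsto b$ has none either. Its runs are dense, but they grow at two speeds.
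\item Let $a\mapsto a0a0'a$. Let the substitution act on $\{0,1\}$ as the Thue--Morse morphism and on $\{0',1'\}$ as its square, and drop the primes in the fixed point. The only component is the Thue--Morse language, produced with eigenvalues $2$ and $4$. So no evolution is eventually periodic, and this aperiodic factor of a substitution subshift is not conjugate to any substitution subshift.
\end{itemize}

Sections 2--4 describe schemes by sets of marker words. From \cite{BM} we use only general facts about schemes, which are proved there for all recurrent non-periodic words. Sections 5 and 6 prove that (3) and (4) are equivalent. In Section 7, Ehrenfeucht's compactness theorem yields one periodic evolution, and a potential function shows that the balanced evolution keeps up with it. The use of compactness for iterated morphisms goes back to \v Cul\'\i k and Karhum\"aki \cite{CK}. Section 8 proves the converse, and Section 9 proves Theorems \ref{conj} and \ref{alg}.

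\section{Basic definitions.}

Throughout, $L$ is the language of a recurrent non-periodic word, and $\Sigma$ is the set of its letters. Thus for all $x,y\in L$ there is $z$ with $xzy\in L$. We write $x\sqsubseteq y$ if $x$ is a factor of $y$, and $\Fact$ denotes the set of factors. A word is {\it bispecial} if it has at least two one-letter extensions in $L$ on each side.

A language is {\it morphic} if it is the set of factors of an infinite word $h(\varphi^\infty(a))$. Both morphisms may be taken non-erasing, and sliding block codes preserve morphic words. These constructions are effective \cite{AS,DP}.

A language is {\it linearly recurrent} if, for some $K$, each of its words of length $Kn$ contains all its words of length $n$. A non-periodic linearly recurrent language has linear complexity and bounded exponents \cite{DHS}.

\begin{lemma}\label{irr}
Let $L_1,\dots,L_k\subseteq L$ be closed under factors. If every word of $L$ is a product of at most $m$ words of $\bigcup L_i$, then $L=L_i$ for some $i$.
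\end{lemma}
\begin{proof}
Otherwise some $x\in L$ lies in no $L_i$. Take a word of $L$ with $m$ disjoint copies of $x$. Any $m-1$ cuts leave one copy intact.
\end{proof}

\begin{definition}\label{mark}
A {\it marker set} is a finite set $U\subset L$ of non-empty words, none a factor of another, such that every long word of $L$ contains one of them. A {\it link} is a word of $L$ with exactly two occurrences of markers, one a prefix and the other a suffix. The set of links is $R(U)$. We say that $L$ has {\it finite rank} if, for some $r$, there are marker sets with at most $r$ links whose shortest word is arbitrarily long.
\end{definition}

Marker occurrences are ordered in the same way by their left and by their right ends. Hence a segment that has marker occurrences on both sides, and none in its interior, lies in a link. The sequences of consecutive links in words of $L$ form the {\it derived language} $\Delta(U)\subset R(U)^*$. Let $\theta(\rho)$ be the link $\rho$ with its final marker deleted. Let $J(U)$ be the finite set of bispecial words containing no marker.

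We now recall the schemes of \cite{BM}. Take a finite strongly connected graph in which each vertex is {\it collecting} (in-degree $>1$, out-degree $1$) or {\it distributing} (in-degree $1$, out-degree $>1$). Each edge carries a front word and a back word.

For a path $s$, let $F(s)$ be the product of the front words of its first edge and of its later edges that leave distributing vertices. Dually, $B(s)$ is the product of the back words of its edges that enter collecting vertices and of its last edge. A path is {\it symmetric} if it goes from a collecting to a distributing vertex. It is {\it admissible} if moreover $F(s)\in L$.

\begin{definition}
Such a graph is a {\it Rauzy scheme} if the following hold.
\begin{itemize}
\item[(S1)] The front words leaving a distributing vertex begin with different letters. The back words entering a collecting vertex end with different letters.
\item[(S2)] $F(s)=B(s)$ for every symmetric path $s$.
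\item[(S3)] For symmetric $s,t$, sending an occurrence $t=t_1st_2$ to $F(t)=B(t_1)F(s)F(t_2)$ is a bijection from the occurrences of $s$ in $t$ to those of $F(s)$ in $F(t)$.
\item[(S4)] Each word of $L$ lies in the word of an admissible path, and each edge lies on an admissible path.
\end{itemize}
\end{definition}

This is equivalent to the definition in \cite{BM}, by Lemmas 3.4 and 3.7 there. A symmetric path of one edge is a {\it supporting edge}. A {\it link path} runs from a supporting edge to the next one, both included. The {\it light scheme} is the graph without its words.

A scheme always exists: take one supporting edge with the empty word, and one returning edge for each letter. After one step of evolution all words are non-empty, and we assume this below.

\section{Properties of Rauzy schemes.}

Let $U(S)$ be the set of words of the supporting edges of a scheme $S$.

\begin{lemma}\label{dict}
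$U(S)$ is a marker set of bispecial words, and its links are the words of the link paths. If there are $r$ links, then $S$ has between $r$ and $3r$ edges. Given the light scheme, the set of admissible paths and the derived language determine each other.
\end{lemma}
\begin{proof}
A path without supporting edges visits first distributing and then collecting vertices. By strong connectivity, no cycle has vertices of one kind only. So such paths have bounded length, and (S3), (S4) show that $U(S)$ is a marker set.

An edge $y$ leaving the end of a supporting edge $v$ lies on an admissible path, where it follows $v$. Thus $F(v)F(y)\in L$. By (S1) and the dual argument, $F(v)$ is bispecial.

A link path has exactly one edge from a distributing to a collecting vertex. Every symmetric path through this edge contains the whole link path. So link paths are admissible, and by (S3), (S4) their words are exactly the links.

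The distributing vertices form branching trees whose exits are these $r$ edges, so there are fewer than $r$ of them. The same holds for collecting vertices. Every other edge enters a distributing vertex or leaves a collecting one, which gives the count. Finally, a symmetric path is admissible exactly when it is a subpath of a path spelled by a word of $\Delta(U(S))$.
\end{proof}

\begin{lemma}\label{long}
For all $r$ and $k$, only finitely many marker sets with at most $r$ links contain a word of length at most $k$.
\end{lemma}
\begin{proof}
Such sets have at most $r$ words. An infinite family of them would contain a sequence $U\sqcup U_i$, with $U\neq\emptyset$ fixed, $U_i\ne\emptyset$, and the lengths in $U_i$ tending to infinity. The words of $U_i$ avoid $U$. By recurrence, infinitely many words of $L$ have exactly two occurrences of words of $U$, one at each end. Each of them is a link of $U\sqcup U_i$ for large $i$, a contradiction.
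\end{proof}

The next count uses Cassaigne's bilateral multiplicity \cite{Ca}; compare \cite{BPS}. Put
\[
\mu(z)=\#\{(\alpha,\beta):\alpha z\beta\in L\}-\#\{\alpha:\alpha z\in L\}-\#\{\beta:z\beta\in L\}+1,
\]
where $\alpha,\beta$ are letters. This vanishes unless $z$ is bispecial.

\begin{lemma}\label{euler}
If all markers have length at least $2$, then
$|R(U)|-|U|=|\Sigma|-1+\sum_{z\in J(U)}\mu(z)$.
\end{lemma}
\begin{proof}
Sum $\mu(z)$ over all marker-free $z\in L$, and collect the terms according to the word $\alpha z\beta$, $\alpha z$, $z\beta$ or $z$ that they count. The empty word contributes $1$, and each letter contributes $-1$. A longer word can contribute only if its interior is marker-free. It then gives $1$ if it is a link, $-1$ if it is a marker, and $0$ otherwise.
\end{proof}

\section{Evolution of Rauzy schemes.}

Let $v$ be a supporting edge, with incoming edges $x_i$ and outgoing edges $y_j$. The pair $(x_i,y_j)$ is {\it good} if $x_ivy_j$ lies on an admissible path, and {\it bad} otherwise. The {\it step at $v$} deletes $v$ and separates the ends of the $x_i$ and the origins of the $y_j$. It then joins $x_i$ to $y_j$ by an edge $v_{ij}$ for each good pair, and suppresses the vertices of in-degree and out-degree $1$.

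By \cite[Theorem 5.2 and Proposition 5.9]{BM} and the construction given there, the result is a scheme $S'$ with the following properties.
\begin{itemize}
\item[(E1)] Its symmetric paths correspond, with the same words, to the symmetric paths $s\ne v$ of $S$ that satisfy three conditions. The path $s$ contains no $x_ivy_j$ with a bad pair. If $s$ ends with $x_iv$, then $x_i$ is in at least two good pairs. If $s$ begins with $vy_j$, then so is $y_j$.
\item[(E2)] Each new front word is a product of old ones. These products, the new light scheme and the correspondence in (E1) depend only on the old light scheme, on $v$ and on the bad pairs.
\end{itemize}

Write $J(S)=J(U(S))$. The markers of $S$ are the minimal bispecial words outside $J(S)$.

\begin{lemma}\label{ideal}
$J(S')=J(S)\sqcup\{F(v)\}$.
\end{lemma}
\begin{proof}
A bispecial word contains a marker exactly when it is the word of a symmetric path \cite[Corollary 3.11]{BM}. So it suffices to show that every $s\ne v$ with $F(s)$ bispecial satisfies the conditions of (E1). Being admissible, $s$ contains no bad pair. By (S3) and (S4), two right extensions of $F(s)$ give two different edges that follow $s$ on admissible paths. The same holds on the left.
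\end{proof}

\begin{corollary}\label{transfer}
Let $V$ be a marker set whose words are longer than those of $J(S)\cup U(S)$. Some sequence of steps leads from $S$ to a scheme $T$ with $U(S)\subseteq J(T)$ and at most $2(|R(V)|-|V|)$ links. In particular, if the complexity $p(n)$ of $L$ satisfies $\liminf p(n)/n<\infty$, then $L$ has finite rank.
\end{corollary}
\begin{proof}
Add the words of $J(V)\setminus J(S)$ in order of length. Each is a marker when its turn comes, so we reach $T$ with $J(T)=J(V)$. Each marker of $T$ contains a word of $V$ and begins at least two links. Lemma \ref{euler} gives the bound. For the last assertion take $V=L\cap\Sigma^n$, for which $|R(V)|-|V|=p(n+1)-p(n)$.
\end{proof}

An {\it evolution} is an infinite sequence of steps on schemes with numbered edges. Its {\it protocol} records, for each step, the numbered light scheme, the chosen edge, the bad pairs and the numbering of the new edges.

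In the deterministic evolution of \cite{BM}, the step is made at the supporting edge of least number. Each new edge inherits the label of its first constituent edge, and the $v_{ij}$ have double indices. A {\it method of evolution} then renumbers the edges, using only this labelled light scheme.

\begin{definition}\label{bal}
Suppose there are $m$ supporting edges, and let $d(v)$ be the number of link paths beginning with $v$. The {\it balanced method} numbers the supporting edges $1,\dots,m$ in the order of their inherited numbers. However, if $\max d(v)>m$, it moves the first edge attaining the maximum to the front; the ensuing step is called {\it urgent}. The other edges receive the numbers above $m$, in a fixed order of their labels.
\end{definition}

A step at $v$ leaves the other supporting edges unchanged. A new supporting edge begins with an old non-supporting edge, so it inherits a number above $m$. Thus the supporting edges do form a queue.

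\begin{remark}\label{order}
If $L$ is not uniformly recurrent, one can always step at a marker from one fixed component. Then some bispecial word never enters $J$. By Lemma \ref{long}, the size of the schemes tends to infinity.
\end{remark}

\section{Properties of words generated by arbitrary morphisms.}

\begin{definition}
A {\it presentation} of $L$ consists of non-erasing morphisms $\sigma\colon A^*\to A^*$ and $\pi\colon A^*\to\Sigma^*$ and a letter $a$. With $h_n=\pi\sigma^n$, we require $L=\Fact\{h_n(a):n\ge0\}$ and the following.
\begin{itemize}
\item[(N1)] $\sigma(a)$ contains every letter, and contains $a$ at least three times.
\item[(N2)] For each $c$, the words $\sigma(c)$ and $\sigma^2(c)$ have the same letters, with the same order of first occurrences and the same order of last occurrences. The set of letters of $h_n(c)$ is independent of $n\geq 0$.
\item[(N3)] Each letter $c$ is {\it fixed}, meaning $\sigma(c)=c$, or {\it growing}, meaning $|\sigma^n(c)|\to\infty$. In the second case $|h_1(c)|>|h_0(c)|$.
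\end{itemize}
\end{definition}

Put $L_c=\Fact\{h_n(c):n\ge0\}$ and $M=\Fact\{\sigma^n(a):n\ge0\}$.

\begin{lemma}\label{normal}
Let $L=\Fact\{\pi\sigma^n(w):n\ge0\}$ with $\sigma,\pi$ non-erasing. Then $L$ has a presentation on a subalphabet, in which $h_n(c)$ equals the original $\pi\sigma^{kn+j}(c)$ for some $k,j$. Moreover, $L$ is morphic.
\end{lemma}
\begin{proof}
By Lemma \ref{irr}, for each $k$ we may replace $(\sigma,\pi)$ by $(\sigma^k,\pi\sigma^j)$, with any $j$ in a suitable residue class modulo $k$. One such replacement gives $\pi\sigma(c)=\pi(c)$ for all letters with bounded images. Redefining $\sigma(c)=c$ for these letters changes no $h_n$.

Having the same orders of first and of last occurrences is a congruence of finite index, preserved by $\sigma$. So some power of $\sigma$ acts idempotently on its classes. A second replacement, with a suitable large $k$ and $j\ge k$, gives (N2) and (N3). Discard the letters that occur in no $\sigma^n(w)$.

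Call $c$ {\it full} if $L_c=L$. By Lemma \ref{irr}, $w$ contains a full letter, and so does the image of every full letter. Draw an arrow from each full letter to the full letters of its image, and choose $a$ in a terminal strongly connected class. By (N2), $a$ occurs in $\sigma(a)$ and in the image of each full letter of $\sigma(a)$.

Suppose $\sigma(a)=pas$ with no full letter in $ps$. Each word of $L$ occurs infinitely often in
\[
\cdots h_1(p)h_0(p)\,h_0(a)\,h_0(s)h_1(s)\cdots.
\]
By Lemma \ref{irr}, all of them do so on one side, say the right. If $s$ consists of fixed letters, then $L$ is periodic. Otherwise each word of $L$ lies in some $h_n(s)h_{n+1}(s)$, so a letter of $s$ is full by Lemma \ref{irr}. Both cases are impossible.

Thus $\sigma^2(a)$ contains $a$ twice. Restricting to the letters of $\sigma(a)$ and passing to $\sigma^4$ gives (N1).

Finally, write $\sigma(a)=paz$ with $a\sqsubseteq z$. Add a letter $a_0$ with $\sigma(a_0)=a_0z$ and $\pi(a_0)=\pi(a)$. Then $\pi(\sigma^\infty(a_0))$ has language $L$.
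\end{proof}

Fix a presentation; constants may depend on it. The derivation tree cuts $\sigma^N(a)$ into {\it blocks} $\sigma^n(c)$ of level $n$, and cuts $h_N(a)$ into blocks $h_n(c)$. A segment splits into maximal blocks, with boundedly many at each level. For a segment of $h_N(a)$ there are also two bounded remainders.

\begin{lemma}\label{many}
For each $k$, every word of $M$ with sufficiently many occurrences of a letter $c$ contains $\sigma^k(c)$.
\end{lemma}
\begin{proof}
Some occurrence of $c$ lies in a maximal block $\sigma^t(d)$ with $t>k$. By (N2), $c\sqsubseteq\sigma^{t-k}(d)$.
\end{proof}

We next follow gaps under the substitution, in the manner of \cite{ER,Pa}. Let $H\subseteq A$ be such that $c\in H$ exactly when $\sigma(c)$ contains a letter of $H$. An {\it $H$-gap} is a word $eze'\in M$ with $e,e'\in H$ and no letter of $H$ in $z$. Its {\it successor} is the part of $\sigma(eze')$ from the last $H$-letter of $\sigma(e)$ to the first $H$-letter of $\sigma(e')$.

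Each occurrence of a gap $\gamma_0$ in a word $\sigma(c)$ starts a {\it chain} of successors $\gamma_n\sqsubseteq\sigma^{n+1}(c)$. There are finitely many chains. Every occurrence of a gap arises in this way from the smallest block containing it. By (N2), for $n\ge1$,
\begin{equation}\label{rec}
\gamma_n=ez_ne',\qquad z_{n+1}=s\,\sigma(z_n)\,p,
\end{equation}
with $e,e',s,p$ independent of $n$.

For $D\subseteq\Sigma$ we may take $H=H_D$, the set of letters $c$ such that $\pi(c)$ contains a letter of $D$. Let $v=eze'$ with $e,e'\in H_D$ and $z$ arbitrary. Denote by $[v]_n$ the part of $h_n(v)$ strictly between the last $D$-letter of $h_n(e)$ and the first $D$-letter of $h_n(e')$. The {\it length function} of a chain is $f(n)=|[\gamma_n]_0|$. Note that $|[\gamma_k]_n|=f(n+k)$.

\begin{lemma}\label{chain}
For $n\geq1$, the function $f$ is constant or strictly increasing. In the second case, either $f(n)=\kappa n+O(1)$ with $\kappa>0$, or $f(n)/n\to\infty$.
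\end{lemma}
\begin{proof}
By (\ref{rec}), $f(n+1)-f(n)=|\pi(sp)|+\sum(|h_1(d)|-|h_0(d)|)$, summed over the occurrences of growing letters $d$ in $z_n$. The number of these occurrences does not decrease, and the increment is either always zero or always positive. If the number is unbounded, the increment tends to infinity. Otherwise each such letter eventually has one growing descendant per generation. By (N2) this descendant is always the same letter, so the increment is eventually constant.
\end{proof}

A growing letter $c$ is a {\it sink} if $c\sqsubseteq\sigma(d)$ for every growing $d\sqsubseteq\sigma(c)$. By (N2), a sink occurs in its own image, and the image of each growing letter contains a sink. A sink is {\it tame} if the factors of the words $\sigma^n(c)$ made of fixed letters have bounded length.

For a tame sink $c$, the incidence matrix on the growing letters $d$ of $\sigma(c)$ is positive. Its Perron eigenvalue $\lambda_c$ exceeds $1$, and $|h_n(d)|\asymp\lambda_c^n$ for these letters.

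\begin{lemma}\label{comp}
There is a finite set $Q$ of non-empty words of fixed letters, all of whose powers lie in $M$, such that for every $k$:
\begin{enumerate}
\item each long word of $M$ made of fixed letters contains $q^k$ for some $q\in Q$;
\item each long word of $M$ contains such a $q^k$, or contains $\sigma^k(c)$ for a tame sink $c$.
\end{enumerate}
The components of $L$ are the languages $\Fact(\pi(q)^\infty)$ for $q\in Q$, and $L_c$ for tame sinks $c$. All of them are linearly recurrent.
\end{lemma}
\begin{proof}
Let $H$ be the set of growing letters. Then (\ref{rec}) gives $z_n=s^{n-1}z_1p^{n-1}$, which proves (1). A long word without long factors of fixed letters has many growing letters. By Lemma \ref{many}, it contains $\sigma^{k'}(c)$ for a sink $c$ and a large $k'$. If $c$ is not tame, apply (1). This proves (2).

Let $c$ be a tame sink. A word of $L_c$ of length at most $\varepsilon\lambda_c^n$ meets at most two growing blocks of level $n$. So it lies in $h_{n+m}(c)$ for a fixed $m$. Since $c$ occurs with bounded gaps in the words $\sigma^t(c)$, every word of $L_c$ of length $C\lambda_c^n$ contains $h_{n+m}(c)$. Hence $L_c$ is linearly recurrent.

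By (2), each component shares arbitrarily long words with a language from the list, and so equals it.
\end{proof}

For an aperiodic component $Z$, call $c$ a {\it $Z$-letter} if $L_c\subseteq Z$.

\begin{lemma}\label{Zl}
There is $C$ with the following property. Let $x\sqsubseteq h_N(a)$ and $|x|>C$, and suppose all factors of $x$ of length $C$ lie in $Z$. Then $x$ contains a block $h_n(c)$ of length at least $|x|/C$, where $n\le N$ and $c$ is a growing $Z$-letter.
\end{lemma}
\begin{proof}
Choose $t_0$ so that each letter $c$ that is not a $Z$-letter has $h_t(c)\notin Z$ for some $t<t_0$. Take a maximal block $h_t(d)$ of $x$ with $t>t_0$, and a letter $c\sqsubseteq\sigma(d)$. By (N2), the block contains $h_{t'}(c)$ for all $t'<t_0$. So $c$ is a $Z$-letter if $C$ is large. Thus, apart from bounded ends, $x$ is a product of blocks of $Z$-letters, with boundedly many at each level.

Since $Z$ has bounded exponents, Lemma \ref{comp}(1) bounds the stretches of fixed letters, both in this product and in $\sigma^n(c)$ for a $Z$-letter $c$. So, for a growing $Z$-letter $c$, a positive proportion of the letters of $\sigma^n(c)$ are growing. By (N3), $|h_{n+1}(c)|\ge(1+\varepsilon)|h_n(c)|$. Summing geometric series bounds $|x|$ by a constant times the length of its longest growing block.
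\end{proof}

\begin{lemma}\label{power}
There is $E$ such that, if $u^E\in L$, then all powers of $u$ lie in $L$.
\end{lemma}
\begin{proof}
We first show that each word $x$ has constants $K,G$ with this property: if $u^K\in L$ and $x\sqsubseteq u^\infty$, then $x$ occurs in $u^\infty$ with gaps at most $G$. Passing to blocks of length $|x|$, we may assume that $x$ is a letter. Put $D=\{x\}$.

Let $g$ be the greatest length of an $x$-free factor of $u^\infty$, and suppose $g$ is large. An occurrence of $u^K$ in $h_N(a)$ has at least $K-1$ maximal $x$-free stretches of length $g$. Each comes from an increasing chain, at the unique $n$ with $f(n)=g$. If $K$ is large, many come from one chain. They lie in distinct blocks $h_{n+1}(c)$, all but two of which are inside $u^K$. By Lemma \ref{many}, $u^K$ contains $h_{n+2}(c)$. It therefore contains an $x$-free word of length $f(n+1)>g$, a contradiction.

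Now suppose $u_i^i\in L$ but $\Fact(u_i^\infty)\not\subseteq L$ for all $i$. Along a subsequence, these languages converge word by word to a language $Z\subseteq L$. By the first part, $Z$ is a component.

If $Z$ has period $p$, then for large $i$ all factors of $u_i^\infty$ of length $p+1$ lie in $Z$. So $\Fact(u_i^\infty)=Z$, a contradiction. If $Z$ is aperiodic, Lemma \ref{Zl} gives a factor of $u_i^i$ in $Z$ of length at least $i|u_i|/C$. This contradicts the bounded exponents of $Z$.
\end{proof}

\section{Properties of marker sets for morphic words.}

Let $L$ be morphic. Choose $k$ larger than twice the period of each periodic component, and replace $L$ by its language of overlapping blocks of length $k$. Let $P$ be the set of new letters that belong to periodic components, and let $D$ be the set of the other letters.

By the Fine--Wilf theorem, different periodic components now use disjoint letters, and each word of $L\cap P^*$ lies in one of them. If $L$ already has this property, no recoding is needed. Recoding preserves marker sets of long words and their derived languages, and changes the lengths of long runs by a constant. So it preserves finite rank and density of runs.

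Fix a presentation of the recoded language, and put $H=H_D$. Runs are now maximal words over $P$. By Lemma \ref{power},
\begin{equation}\label{exp}
\text{every period of a word $x\in L$ containing a $D$-letter exceeds }|x|/E.
\end{equation}
By (\ref{rec}) and (N2), the long runs of an increasing chain all belong to one periodic component. By recurrence, each periodic component has arbitrarily long runs, and hence has an increasing chain. If a link contains $D$-letters, its {\it core} is the part from the first of them to the last.

\begin{definition}\label{sync}
The presentation is {\it synchronous} if the following hold.
\begin{itemize}
\item[(A)] If $c,d$ are tame sinks and $L_c=L_d$ is aperiodic, then $\lambda_c=\lambda_d$.
\item[(B)] For each periodic component $O$ there is $\kappa_O$ such that every increasing chain of $O$ has $f(n)=\kappa_On+O(1)$.
\end{itemize}
\end{definition}

We also use a formally stronger version of (A).
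\begin{itemize}
\item[(A$'$)] For each aperiodic component $Z$ there is $\lambda_Z$ such that $|h_n(c)|\asymp\lambda_Z^n$ for all growing $Z$-letters $c$.
\end{itemize}

Below, ``almost all $i$'' refers to a fixed non-principal ultrafilter. A quantity that takes finitely many values is then constant for almost all $i$.

\begin{proposition}\label{nec}
If $L$ has finite rank and dense runs, then {\rm(A$'$)} and {\rm(B)} hold.
\end{proposition}
\begin{proof}
Take marker sets $U_i$ with at most $r$ numbered links, whose shortest words have lengths tending to infinity. Let $n_i$ be least such that $h_{n_i}(a)$ contains a marker, and put $g_i=h_{n_i}$. Then $n_i\to\infty$, and blocks of level $n_i-2$ are marker-free.

\smallskip
{\it Claim. For all but finitely many $v\in M$ that begin and end in $H$, the word $[v]_{n_i}$ contains a marker for almost all $i$.}
\smallskip

Suppose there are infinitely many exceptions. Extend each of them to a word $axvya\in M$. For almost all $i$, the word $[v]_{n_i}$ and its two neighbouring $D$-letters lie in a link inside $g_i(axvya)$. The core of this link has the form $s\,g_i(z)\,p$. Here $v\sqsubseteq eze'\sqsubseteq axvya$ for letters $e,e'$, the word $s$ is a non-empty suffix of $g_i(e)$, and $p$ is a non-empty prefix of $g_i(e')$. The word $eze'$ and the number of the link are constant for almost all $i$.

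As $v$ varies, we obtain infinitely many words $ez_je'$ with the same $e,e'$ and the same link number. Pass to a subsequence in which the count of each letter in $z_j$ is either constant, or positive and at least doubling with $j$.

For any $N$, there is one $i$ for which the first $N$ of these words describe the same core, as $s_jg_i(z_j)p_j$. Then
\[
|s_j|+t_j+|p_j|=T\qquad(1\le j\le N),
\]
where $T$ is independent of $j$ and $t_j$ is the length contributed by the doubling letters. We have $t_{j+1}\ge2t_j>0$.

All $s_j$ are prefixes of the core and suffixes of $g_i(e)$. If $|s_j|<|s_k|$, then $s_k$ has period $|s_k|-|s_j|$. So (\ref{exp}) gives $|s_j|<(1-1/E)|s_k|$. The same holds for the $p_j$.

The largest of the three summands lies in $[T/3,T]$, so it has boundedly many possible values. Once it is fixed, so has the larger of the other two. Thus $N$ is bounded in terms of $E$. This contradiction proves the claim.

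Let $c,d$ be growing $Z$-letters. Letters of $D$ occur in $Z$ with bounded gaps. So some $\sigma^k(d)$ contains a word to which the claim applies. For almost all $i$, the word $h_{n_i+k}(d)$ then contains a marker, while $h_{n_i-2}(c)$ does not. Linear recurrence gives
\[
|h_{n_i-2}(c)|\le K|h_{n_i+k}(d)|.
\]
Every letter has a growth order of the form $n^\alpha\lambda^n$ \cite{SS}. By symmetry, $c$ and $d$ have the same order. Comparing with a tame sink gives (A$'$).

Let $f,f'$ be the length functions of increasing chains of a component $O$ of period $p$. By the claim, there is $k$ such that the run of length $f(n_i+k)$ contains a marker for almost all $i$. The run of length $f'(n_i-3)$ contains none. Hence $f'(n_i-3)<f(n_i+k)+p$.

By symmetry and Lemma \ref{chain}, $\lim f(n)/n\in(0,\infty]$ is the same for all increasing chains of $O$. If it were infinite, the run lengths would have density zero. This proves (B).
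\end{proof}

\begin{lemma}\label{AA}
Condition {\rm(A)} implies {\rm(A$'$)}.
\end{lemma}
\begin{proof}
Let $\lambda$ be the common eigenvalue of the tame sinks producing $Z$. The image of a growing $Z$-letter contains such a sink, which gives the lower bound.

Call a $Z$-letter $c$ {\it fast} if $|h_n(c)|$ is not $O(\lambda^n)$. The image of a fast letter contains a fast letter. If fast letters exist, choose one, $c$, in a terminal strongly connected class of them.

If $\sigma(c)$ had only one occurrence of a fast letter, then $|h_{n+1}(c)|=|h_n(c)|+O(\lambda^n)$, and $c$ would not be fast. So $\sigma^2(c)$ contains $c$ twice, and $(\sigma^4,\pi,c)$ restricts to a presentation of $Z$. But $Z$ has no periodic component, and it has finite rank by Corollary \ref{transfer}. Proposition \ref{nec}, applied to $Z$, shows that $c$ is not fast.
\end{proof}

Let $\ell_O(n)$ be the greatest length of a word of $O$ in $h_n(a)$. By (N1), such a word lies between two $D$-letters in $h_{n+1}(a)$. Conversely, $h_n(a)$ contains a run of length $f(n-2)$ for each chain. So (B) gives $\ell_O(n)=\kappa_On+O(1)$.

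\begin{lemma}\label{count}
Assume {\rm(B)}, and fix $r$ and $t$. Let $n\ge1$, and let $U$ be a marker set of at most $r$ words, none of which occurs in $h_n(a)$. The number of marker occurrences in $h_{n+t}(a)$ is bounded independently of $n$ and $U$.
\end{lemma}
\begin{proof}
The word $h_{n+t}(a)$ is a product of boundedly many marker-free blocks of level $n-1$. So every occurrence crosses one of boundedly many cuts. By (\ref{exp}), a marker with a $D$-letter crosses a given cut at most $E$ times.

A marker $u$ in a component $O$ of period $p$ satisfies $|u|+p>\ell_O(n)\ge\ell_O(n+t)-O(1)$. Its occurrences across one cut lie in a single word of $O$, of length at most $\ell_O(n+t)$. So there are boundedly many of them.
\end{proof}

The next construction takes one marker in each component, as is done for return words in \cite[Section 7]{BKM}.

\begin{proposition}\label{suf}
If the presentation is synchronous, then $L$ has dense runs and finite rank. The rank is witnessed by marker sets $V_n$ with one word in each component.
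\end{proposition}
\begin{proof}
Density of runs is immediate from (B). Let $n$ be large. For each periodic component $O$, choose $x_O\in O$ of length $\ell_O(n)+1$.

For an aperiodic component $Z$, the words of $Z$ in $h_n(a)$ have length $O(\lambda_Z^n)$, by Lemmas \ref{Zl} and \ref{AA}. Choose $x_Z\in Z$ of length $\asymp\lambda_Z^n$ that does not occur in $h_n(a)$ and that begins and ends in $D$. Different components share no long words, so by Lemma \ref{comp} the chosen words form a marker set $V_n$.

We show that there is $\ell$, independent of $n$, such that $[v]_n$ contains a marker whenever $v\in M$ begins and ends in $H$ and $|v|>\ell$. Apply Lemma \ref{comp}(2) to the interior of $v$, with a large constant $k$. If it gives $\sigma^k(c)$ with $L_c=Z$ aperiodic, then $x_Z\sqsubseteq h_{n+k}(c)$ by linear recurrence. Otherwise $v$ has a long factor without $H$-letters. It then contains a gap $\gamma_j$ of an increasing chain, with $j$ large. The run $[\gamma_j]_n$ has length $\kappa_O(n+j)+O(1)$, so it contains $x_O$.

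Now we count the links. Each periodic component gives one link without $D$-letters. Any other link is determined by its core up to boundedly many choices. Indeed, the part before the core is either empty or a word of some $O$ that begins with $x_O$ and contains no second marker. The part after the core is similar.

By the preceding choice of $\ell$, a core lies in $h_n(v)$ for some $v\in M$ with $|v|\le\ell$. If it begins with a marker $x_Z$, Lemma \ref{count} leaves boundedly many positions for its left end. Otherwise it begins at a $D$-letter preceded by a word over $P$ containing a marker. This must be the first $D$-letter of a block of level $n-1$, which again leaves boundedly many positions. The right end is treated in the same way.
\end{proof}

Propositions \ref{nec} and \ref{suf} prove that (3) and (4) of Theorem \ref{main} are equivalent, for every presentation.

\section{Construction of a periodic evolution.}

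We use Ehrenfeucht's compactness theorem \cite{AL,Gu}: over a free monoid, every system of constant-free word equations in finitely many unknowns is equivalent to a finite subsystem.

\begin{proposition}\label{finite}
Assume {\rm(B)}. For each $r$, the marker sets with at most $r$ links have finitely many derived languages, up to renaming the links.
\end{proposition}
\begin{proof}
Suppose that the sets $U_i$ have pairwise non-isomorphic derived languages. We may assume that the links of each are numbered $1,\dots,r$. By Lemma \ref{long}, the lengths of the markers tend to infinity, so the recoding does not matter. Define $n_i$ and $g_i$ as in Proposition \ref{nec}. Let $m_i$ be the first marker in $g_i(a)$, and let $q_i$ be the prefix before it. Write $\theta_i$ for the map $\theta$ of $U_i$.

Let $v$ be any word that begins with $a$ and satisfies $va\in M$. Let $\delta_i(v)$ be the sequence of links in $g_i(va)$ from the first marker of the initial block $g_i(a)$ to the first marker of the final one. Then
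\[
g_i(v)\,q_i=q_i\,\theta_i(\delta_i(v)),\qquad \Delta(U_i)=\Fact\{\delta_i(v):v\}.
\]
For each $v$, Lemma \ref{count} with $n=n_i-1$ bounds $|\delta_i(v)|$. So $\delta_i(v)$ equals a fixed word $\delta(v)$ for almost all $i$.

Consider the system $g(v)\,q=q\,\theta(\delta(v))$, with one equation for each $v$. Its unknowns are $q$, the $g(c)$ for $c\in A$, and $\theta(1),\dots,\theta(r)$. Each equation is satisfied by $(g_i,q_i,\theta_i)$ for almost all $i$. By compactness, for almost all $i$ they all hold at once. For these $i$,
\[
\theta_i(\delta(v))\,m_i=\theta_i(\delta_i(v))\,m_i\quad\text{for every }v.
\]

Record which links end with $m_i$, and for which pairs of links the final marker of the first is the initial marker of the second. These data are constant for almost all $i$. For such $i$, both $\delta(v)$ and $\delta_i(v)$ are sequences of matching links ending at $m_i$.

A sequence $\delta$ of this kind is determined by the word $\theta_i(\delta)m_i$. Indeed, its first link is the only link that is a prefix of this word, and we proceed by induction. So for almost all $i$ we have $\delta_i(v)=\delta(v)$ for every $v$. Infinitely many of the languages $\Delta(U_i)$ therefore coincide, a contradiction.
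\end{proof}

Call the numbered light scheme, together with its set of admissible paths, the {\it state} of a scheme. By (E1) and (E2), the state and the chosen edge determine the bad pairs and, up to numbering, the next state. Under (B), schemes with boundedly many links have finitely many states, by Lemma \ref{dict} and Proposition \ref{finite}.

\medskip
{\bf Proof that (4) implies (2) in Theorem \ref{main}.}
Let $S_0$ be any scheme. Since $L$ has finite rank, repeated use of Corollary \ref{transfer} gives an evolution of $S_0$ through infinitely many schemes of bounded size. All supporting edges of each of them are used before the next one is reached. Two of them have the same state.

Repeat the steps between these two forever. This gives an evolution $T_0=S_0,T_1,\dots$ and a constant $K$ such that, with $I_\tau=J(T_\tau)$,
\[
T_\tau\text{ has at most $K$ links},\qquad U(T_\tau)\subseteq I_{\tau+K}.
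\]
By Lemma \ref{long}, every bispecial word lies in some $I_\tau$.

Let $S_t$ be the balanced evolution, and put $J_t=J(S_t)$. We need one observation.

\smallskip
$(*)$ {\it If $J_t\subseteq I_\tau$ and $u\in U(S_t)\setminus I_\tau$, then $u\in U(T_\tau)$, and at most $K$ links of $S_t$ begin with $u$.}
\smallskip

All proper bispecial factors of $u$ lie in $J_t\subseteq I_\tau$, which gives the first assertion. Every marker of $T_\tau$ contains a marker of $S_t$. So each link of $S_t$ beginning with $u$ is a prefix of a link of $T_\tau$. Distinct links cannot be prefixes of one word, which gives the second assertion.

Let $\tau(t)$ be the least $\tau$ with $J_t\subseteq I_\tau$, and put $\Phi(t)=\tau(t)-t$. Since $|J_t|=|I_t|$, we have $\Phi(t)\ge0$. Suppose that $S_t$ has more than $K^2$ links for all large $t$. Fix such a $t$. Let $m$ be the number of supporting edges of $S_t$, and let $d=\max d(v)$. Then $md>K^2$.

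If step $t$ is urgent, then $d>m$, so $d>K$. By $(*)$, the chosen marker lies in every $I_\tau$ that contains $J_t$. Hence $\Phi(t+1)<\Phi(t)$.

Otherwise $m\ge d$, so $m>K$. By $(*)$, all $m$ markers of $S_t$ lie in $I_{\tau(t)+K}$. Consider the steps $t,\dots,t+m-1$. A non-urgent one uses one of these $m$ markers, because at least one of them is still in the queue. An urgent one keeps $J$ inside $I_{\tau(t)+K}$, as just shown. Therefore
\[
\Phi(t+m)\le\Phi(t)+K-m<\Phi(t).
\]

In both cases $\Phi$ later takes a smaller value. This is impossible for a non-negative integer function. So infinitely many $S_t$ have at most $K^2$ links, and two of them have the same state. The state determines the rest of the balanced protocol, which is therefore eventually periodic. \qed

\section{Recurrent words with periodic evolution.}

Clearly (2) implies (1) in Theorem \ref{main}. It remains to derive (3) from (1). Let an evolution $S_t$ have a protocol of period $k$ from time $t_0$ on. The schemes have bounded size, and their marker sets are distinct by Lemma \ref{ideal}. By Lemma \ref{long}, the length of the shortest marker tends to infinity. So $L$ has finite rank, and each word of $L$ lies in a link of $S_t$ for all large $t$.

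The substitution is obtained as in \cite[Section 10]{BM}. By (E2), the front word of the edge numbered $e$ in $S_{t_0+nk}$ is $\pi\sigma^n(e)$, for fixed non-erasing morphisms $\pi$ and $\sigma$. So the links at these times are $\pi\sigma^n(w_1),\dots,\pi\sigma^n(w_r)$, for fixed words $w_j$. By Lemma \ref{irr}, one $w_j$ generates $L$. By Lemma \ref{normal}, $L$ is morphic.

A symmetric path of $S_t$ is admissible exactly when it lies in a path that corresponds, through (E1), to a link path of a later scheme. This depends only on the protocol from time $t$ on. So only finitely many derived languages $\Delta(U(S_t))$ occur.

Let $O$ be a periodic component of least period $p$, and let $N_t$ be the length of the shortest marker of $S_t$ in $O$. For large $t$, the runs of $O$ with at least two marker occurrences correspond to the maximal stretches of links from $O$ in the derived language. The least number of marker occurrences in such a run thus depends only on the derived language and on a subset of its alphabet. It is therefore bounded in $t$. So there is a run of length $N_t+O(1)$.

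Infinitely many runs of $O$ share their first $p$ letters and their last $p$ letters. Every word of $O$ with this beginning and this end is a prefix and a suffix of a longer run, so it is bispecial. The lengths of these words form a progression of difference $p$.

For large $t$, two of them have lengths in $[N_t+p,N_t+3p)$. Both contain a marker of $S_t$. By Lemma \ref{ideal}, one of them contains a marker of $S_{t+1}$. Thus $N_{t+1}\le N_t+3p$. Since $N_t\to\infty$, the run lengths have bounded gaps.

{\bf This completes the proof of Theorem \ref{main}.}

\section{Passing to substitution subshifts, and the algorithm.}

\begin{proof}[Proof of Theorem \ref{conj}]
First let $L$ be the language of a substitution $\varphi$, with no periodic component. Lemma \ref{normal} gives a presentation with $h_n=\varphi^{kn+j}$. If $c,d$ are tame sinks with $L_c=L_d$, then $h_0(d)\sqsubseteq h_m(c)$ for some $m$. Applying $\varphi^{kn}$ gives $h_n(d)\sqsubseteq h_{n+m}(c)$, so $\lambda_d\le\lambda_c$. By symmetry (A) holds, and (B) is vacuous. So $L$ is morphic of finite rank.

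Both properties survive a conjugacy $\Psi$. For the rank, let $\Psi$ and $\Psi^{-1}$ have radius $t$. Replace each marker $u$ by all the words $\Psi(xuy)$ with $xuy\in L$ and $|x|=|y|=2t$. These form a marker set whose occurrences correspond bijectively to the old ones. The number of links grows by a factor of at most $|\Sigma|^{4t}$. Theorem \ref{main} now gives periodicity.

Conversely, suppose that the balanced protocol is eventually periodic. Consider the sets $V_n$ of Proposition \ref{suf}. The least distance between the starts of consecutive marker occurrences tends to infinity with $n$. This follows from (\ref{exp}) and from the fact that different components share no long words. By Proposition \ref{finite}, infinitely many $V_n$ have the same derived language $\Delta$, after renaming the links. Take two of them, $U$ and $U'$, with $U'$ much later than $U$. Let $\theta$ refer to $U$.

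In each word of $U'$, distinguish the first occurrence of a marker of $U$. For the $j$th link of $U'$, let $\tau(j)$ list the links of $U$ between the two distinguished occurrences. We may assume $|\tau(j)|\ge\max(2,|\theta(j)|)$. By construction, $\Delta=\Fact\tau(\Delta)$. So every word of $\Delta$ lies in some $\tau^n(jj')$. The language $\Delta$ is recurrent, and Lemma \ref{irr} gives $j_0$ with $\Delta=\Fact\{\tau^n(j_0):n\ge0\}$.

We finish with the standard tower construction (see \cite{DHS}). Put
\[
\eta(j)=(j,1)(j,2)\cdots(j,|\theta(j)|).
\]
Cut $\eta\tau(j)$ into $|\theta(j)|$ non-empty pieces, and let $\varphi(j,i)$ be the $i$th piece. Then $\varphi\eta=\eta\tau$, so $\Fact\eta(\Delta)=\Fact\{\varphi^n(\eta(j_0)):n\ge0\}$.

Sending $(j,i)$ to the $i$th letter of $\theta(j)$ maps this substitution subshift onto the subshift of $W$. The map is a conjugacy, since its inverse is read off from the occurrences of markers.
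\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
We use two known algorithms. Ultimate periodicity of a morphic word is decidable \cite{DP}. It is also decidable whether a given sliding block code, in particular the identity, maps one uniformly recurrent morphic subshift onto another \cite{DL}.

Given a presentation, we can list its sinks. A sink $c$ fails to be tame exactly when some growing $e\sqsubseteq\sigma(c)$ has an image that ends in $es$ or begins with $se$, for a non-empty word $s$ of fixed letters. So we can list the components by Lemma \ref{comp}, find the periodic ones and their periods, and test (A). The length functions of the chains satisfy explicit linear recurrences, by (\ref{rec}). So we can test whether they are eventually affine and compare their slopes, which decides (B).

The proof of Lemma \ref{normal} is effective except for the choice of the residues and of the letter $a$. Try all residues and all remaining letters $a$ that occur twice in $\sigma^2(a)$. This gives a finite list of presentations of recurrent sublanguages of $L$, at least one of which presents $L$. Their periodic components determine a sufficient block length for the recoding.

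Recode the given word and form the list again. Discard the periodic languages, and test each remaining presentation for synchrony. Now enumerate the words of the recoded language, and discard every presentation that misses one of them; membership in a morphic language is decidable. Stop when all surviving presentations give the same answer.

A presentation of the whole language is never discarded, so the answer is correct by Theorem \ref{main}. Every other presentation is eventually discarded. By the same theorem, all presentations of the whole language give the same answer. So the algorithm stops.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M.~H.~Albert, J.~Lawrence, A proof of Ehrenfeucht's conjecture, Theoret. Comput. Sci. 41 (1985), 121--123.
\bibitem{AS} J.-P.~Allouche, J.~Shallit, Automatic Sequences, Cambridge University Press, 2003, Chapter 7.
\bibitem{BPS} L.~Balkov\'a, E.~Pelantov\'a, W.~Steiner, Sequences with constant number of return words, Monatsh. Math. 155 (2008), 251--263.
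\bibitem{BM} A.~Ya.~Belov, I.~Mitrofanov, Periodicity of Rauzy scheme and substitutional systems, arXiv:1107.0185; see also arXiv:1412.5041.
\bibitem{BKM} S.~Bezuglyi, J.~Kwiatkowski, K.~Medynets, Aperiodic substitution systems and their Bratteli diagrams, Ergodic Theory Dynam. Systems 29 (2009), 37--72.
\bibitem{Ca} J.~Cassaigne, Complexit\'e et facteurs sp\'eciaux, Bull. Belg. Math. Soc. 4 (1997), 67--88.
\bibitem{CK} K.~\v Cul\'\i k II, J.~Karhum\"aki, Systems of equations over a free monoid and Ehrenfeucht's conjecture, Discrete Math. 43 (1983), 139--153.
\bibitem{D98} F.~Durand, A characterization of substitutive sequences using return words, Discrete Math. 179 (1998), 89--101.
\bibitem{DUR} F.~Durand, Decidability of uniform recurrence of morphic sequences, Internat. J. Found. Comput. Sci. 24 (2013), 123--146.
\bibitem{DP} F.~Durand, Decidability of the HD0L ultimate periodicity problem, RAIRO Theor. Inform. Appl. 47 (2013), 201--214.
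\bibitem{DHS} F.~Durand, B.~Host, C.~Skau, Substitutional dynamical systems, Bratteli diagrams and dimension groups, Ergodic Theory Dynam. Systems 19 (1999), 953--993.
\bibitem{DL} F.~Durand, J.~Leroy, Decidability of the isomorphism and the factorization between minimal substitution subshifts, Discrete Analysis 2022:7.
\bibitem{ER} A.~Ehrenfeucht, G.~Rozenberg, Repetition of subwords in D0L languages, Inform. and Control 59 (1983), 13--35.
\bibitem{Gu} V.~S.~Guba, Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems, Mat. Zametki 40 (1986), 321--324.
\bibitem{HZ} C.~Holton, L.~Q.~Zamboni, Descendants of primitive substitutions, Theory Comput. Syst. 32 (1999), 133--157.
\bibitem{Pa} J.-J.~Pansiot, Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es, Lecture Notes in Comput. Sci. 172 (1984), 380--389.
\bibitem{SS} A.~Salomaa, M.~Soittola, Automata-Theoretic Aspects of Formal Power Series, Springer, 1978.
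\end{thebibliography}
\end{document}
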